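\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\O{\mathcal O}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cS{\mathcal S}
\def\cV{\mathcal V}
\def\bZ{\boldsymbol Z}
\def\pd{\partial}
\def\lb{\llbracket}
\def\d{{\rm d}}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Obs}{Obs}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Conn}{Conn}
\DeclareMathOperator{\Inst}{Inst}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\ev}{ev}
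\begin{document}
\title{Elliptic moduli spaces are derived manifolds with a-corners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To compactify the moduli space of a nonlinear elliptic equation, one usually lets the underlying manifold break into pieces. Joyce proposed that such a degeneration should be a proper b-fibration of {\it manifolds with analytic corners}, or {\it a-corners}, and that the moduli space should then have a-corners too.

We prove this for equations of any order, on fibres of any dimension, breaking along embedded corners of any codimension. We assume a Morse--Bott condition in codimension one and nondegeneracy in higher codimension, and show that neither can be dropped. No transversality is assumed. The moduli space is a derived manifold with a-corners, and it represents a natural functor, so it depends on no choices. The main step is an inverse function theorem for a-smooth sections. We apply the result to instantons with necks and bubbles, for arbitrary compact structure group.
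\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{s1}

If $P$ is a nonlinear elliptic operator on a closed manifold, then the space of solutions of $P(u)=0$ is locally the zero set of a smooth map $\kappa:\R^N\to\R^q$. Steffens \cite{Stef} proved that these local models are the charts of a {\it derived manifold}, which represents a moduli functor and is therefore canonical. Pardon \cite{Pard1} outlined an independent proof for pseudoholomorphic curves.

For applications one must also allow the manifold to degenerate, and then say in what sense a solution depends smoothly on the length of an infinite neck. Joyce \cite{Joyc} introduced {\it manifolds with a-corners\/} for this purpose. He called for a general theory of elliptic equations on proper b-fibrations of such manifolds, and argued that a-corners give the natural smooth structure on compactified moduli spaces. Francis-Staite and Joyce \cite{FrJo} developed $C^\infty$-algebraic geometry with corners as the foundation for a derived geometry in which these moduli spaces should live; see \cite[\S 8.2--\S 8.3]{FrJo}. Our main result, Theorem \ref{main}, shows that they do live there:
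\begin{quote}\it
Let\/ $\pi:X\to B$ be a proper b-fibration whose boundary hypersurfaces are embedded and have defining functions, and let\/ $P$ be a nonlinear elliptic operator along its fibres. Consider the solutions which are Morse--Bott on the strata of relative depth one and nondegenerate on the deeper strata. Their moduli functor is represented by a derived manifold with a-corners over\/ $B$, whose topology is that of uniform convergence of jets.
\end{quote}

The earlier results on smoothness in gluing parameters that we know of concern particular equations, and necks with closed cross-section. For pseudoholomorphic curves there are the decay estimates of Fukaya, Oh, Ohta and Ono \cite{FOOO}, Parker's regularity theorem \cite{Park}, and Pardon's programme of log representability \cite{Pard1,Pard2}. For instantons see Donaldson \cite{Dona}, Chen \cite{Chen}, and Feehan and Leness \cite{FeLe}. Linear operators on manifolds with corners are the subject of Melrose's b-calculus \cite{MaMe,MePi}, and Ghosh \cite{Ghos} has recently treated parabolic operators on b-fibrations with a-corners. Steffens' theorem covers all elliptic equations, but only for closed, unbroken fibres.

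When three or more pieces meet, the cross-section of a neck is itself noncompact and degenerating, and eigenfunction expansions are not available. We never glue solutions on the pieces by hand. We solve the equation on the smooth fibres, with uniform estimates, and prove that the result is a-smooth by differentiating the equation normal to each boundary hypersurface of $X$.

The sections are as follows.

\subsubsection*{Section \ref{s2}. Manifolds with a-corners}

We recall a-smooth functions, and define families, their leaves and walls, and derived manifolds with a-corners. Each leaf $S$ has a translation invariant {\it model\/} $S\times\R^d$, and the models vary continuously over $X$.

\subsubsection*{Section \ref{s3}. Moduli functors}

We define the moduli functor and state Theorem \ref{main}. Example \ref{counter} shows that its conclusions fail without the hypotheses. In particular, the Morse--Bott freedom allowed in depth one cannot be allowed in depth two.

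\subsubsection*{Section \ref{s4}. Linear theory}

We prove that the linearized operator, corrected by finitely many terms, has a uniformly bounded inverse on all nearby fibres. We argue by passing to limit operators, a method described in \cite{RRS}. A key point is that one neighbourhood in $B$ serves for all small decay rates. This is needed because an a-smooth function may converge at an arbitrarily slow exponential rate.

\subsubsection*{Section \ref{s5}. The inverse function theorem}

We prove the a-smooth inverse function theorem and deduce Theorem \ref{main}. The idea of obtaining derived representability formally from a statement about ordinary families is due to Pardon and Steffens.

\subsubsection*{Sections \ref{s6}--\ref{s7}. Instantons, and further generalizations}

We extend the theorem to framed instantons modulo gauge. This covers neck stretching and bubble trees, with reducible, flat and obstructed components allowed. Finally we list what is not covered. In particular we prove no compactness theorems, as these depend on the equation.

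\section{Background on manifolds with a-corners}
\label{s2}

\subsection{A-smooth functions}

We follow \cite[\S 3]{Joyc} and \cite[\S 8.2]{FrJo}.

\begin{dfn}
Give $\R^{k,m}=\lb 0,\infty)^k\times\R^{m-k}$ coordinates $(x,y)$. The {\it b-derivatives\/} of a function are its iterated derivatives by the $x_i\pd_{x_i}$ and $\pd_{y_j}$. A function is {\it a-smooth\/} if it and its b-derivatives are continuous, and each of them, $g$ say, locally satisfies $x_i\pd_{x_i}g=O(x_i^\alpha)$ for all $i$ and some $\alpha>0$. A map to $\lb 0,\infty)$ is a-smooth if it is locally zero or of the form $f\prod x_i^{a_i}$, with $f$ positive and a-smooth and $a_i\ge 0$ real. These maps define {\it manifolds with a-corners}. Bundles, sections and maps on them are a-smooth unless we say otherwise.

A map is {\it strict\/} if it is locally a projection $U\times\R^N\to U$. A {\it defining function\/} for an embedded boundary hypersurface $H\subset X$ is a map $x_H:X\to\lb 0,\infty)$ with zero set $H$. If a coordinate $x_i$ is a positive multiple of $x_H$, then $x_i\pd_{x_i}|_H$ is a section of the b-tangent bundle ${}^bTX|_H$ independent of the chart. We call it the {\it normal field\/} of $H$.
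\end{dfn}

\begin{lem}
\label{basic}
{\bf(a)} A smooth function $f$ on the interior extends a-smoothly if and only if, near each boundary point, its b-derivatives are bounded and\/ $x_i\pd_{x_i}f=O(x_i^\alpha)$ for all\/ $i$ and some\/ $\alpha>0$.

\noindent{\bf(b)} If an a-smooth function vanishes on the face $\{x_i=0:i\in I\}$, then locally it and all its b-derivatives are $O((\sum_{i\in I}x_i)^\alpha)$, for a single $\alpha>0$.

\noindent{\bf(c)} The implicit function theorem holds for a-smooth equations with unknown in $\R^N$ and parameters in $\R^{k,m}$.

\noindent{\bf(d)} A-smooth functions on finitely many faces, which agree on the intersections, have a common a-smooth extension.
\end{lem}

\begin{proof}
In the coordinates $(\log x,y)$, b-derivatives are ordinary derivatives, and on unit balls $\|g\|_{C^j}^2\le C\|g\|_{C^0}\|g\|_{C^{2j}}$. In (a), take $g=x_i\pd_{x_i}f$. Then $\pd_{x_i}$ of every b-derivative of $f$ is $O(x_i^{\alpha/2-1})$, which is integrable, so these b-derivatives extend continuously and have the required decay. For (b), integrate in the $x_i$ and interpolate in the same way. For (c), take the classical solution, differentiate the equation and use (a). For (d), let $r_I$ be the operator setting $x_i=0$ for $i\in I$. The expression $(1-\prod_I(1-r_I))f$ involves only the values of $f$ on the given faces, and extends them. Now use a partition of unity.
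\end{proof}

\subsection{Families, leaves and models}

\begin{dfn}
\label{family}
A {\it family\/} is a proper map $\pi:X\to B$ of manifolds with a-corners such that every point of $B$ is the centre of a chart $(t_1,\ldots,t_l,z)$ over which:
\begin{itemize}
\item[(i)] each boundary hypersurface $H$ of $X$ is embedded and has a defining function $x_H$; and
\item[(ii)] $X$ is covered by finitely many charts $(x_1,\ldots,x_k,y,z)$ in which each $x_i$ is a positive multiple of some $x_H$, and $t_j=\prod_{i\in I_j}x_i$ for disjoint nonempty sets $I_1,\ldots,I_l$.
\end{itemize}
Part (ii) is the normal form of a b-fibration. Multiplicities do not appear, as $x_i^a$ is also a coordinate. The {\it vertical bundle\/} is $\cV=\ker{}^b\d\pi\subset{}^bTX$, of rank $n$. We fix metrics on it and on all other bundles.

Our results are local on $B$. So we work in one such chart, and shrink it about its centre $0$ when convenient, keeping the names $H$ for the hypersurfaces. A {\it section over the fibre\/} $X_b$ means the restriction of a section defined near $X_b$.
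\end{dfn}

\begin{dfn}
The {\it leaves\/} of $X_b$ are the components of its intersections with the open strata of $X$. The (relative) {\it depth\/} of a leaf $S$ is $n-\dim S$. Leaves of depth zero are called {\it principal}. Their union is dense in $X_b$.

An {\it end\/} is a hypersurface $H$ lying over no $\{t_j=0\}$. A {\it neck\/} is a component of $H\cap H'$, for $H\ne H'$ lying over the same $\{t_j=0\}$. Ends and necks are called {\it walls}. A wall $Y$ is a family over $B_Y$, where $B_Y=B$ for an end and $B_Y=\{t_j=0\}$ for a neck. A leaf of depth one lies in exactly one wall, and distinct walls meet in depth at least two.
\end{dfn}

In charts centred on $X_b$, the operators $r_I$ associated to walls preserve $X_b$. So when we extend from a union of walls by Lemma \ref{basic}(d), we may also prescribe a compatible section over $X_b$.

\begin{ex}
For $t=x_1x_2$, two principal leaves meet along a neck, which for $t>0$ is replaced by a cylinder of length $-\log t$. For $t=x_1x_2x_3$, three principal leaves and three necks meet along a leaf of depth two. For $t>0$ this is replaced by its product with a triangle of side $-\log t$.
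\end{ex}

\begin{dfn}
Let $S$ be a leaf of depth $d$. From the hypersurfaces containing $S$, omit one over each vanishing $t_j$. This leaves $d$ of them, and their forms $\d\log x_H$ identify $\cV|_S$ with $TS\oplus\R^d$, compatibly with brackets. The {\it model\/} of $S$ is $\hat S=S\times\R^d$, with coordinates $(y,s)$. Other choices give isomorphic models. These are the fibres of the b-groupoid, as in Monthubert \cite{Mont}.

Bundles and metrics on $X$ induce translation invariant ones on $\hat S$. Likewise a differential operator $L$ along $\cV$ induces $L_S$ on $\hat S$. The identification above extends over the compact closure of $S$. So $\hat S$ is complete, and its metric is uniformly equivalent to a product. For $p\in S$ we write $\hat S_p$ for $\hat S$ with base point $(p,0)$.
\end{dfn}

\begin{lem}
\label{limits}
If\/ $p_\nu\to p$ in $X$, then $\hat S_{p_\nu}\to\hat S_p$ in the pointed\/ $C^\infty$ topology, together with any a-smooth bundles, sections and operators. Over a compact subset of\/ $B$ the models have uniformly bounded geometry, and balls of radius $R\ge1$ have volume at most\/ $CR^n$.
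\end{lem}

\begin{proof}
Let $S$ be the leaf through $p$. Near a compact subset of $S$ choose a retraction $y$ of $X$ onto $S$. Rescale the omitted defining functions so that $t_j=\prod_{I_j}x_i$. By Lemma \ref{basic}(c), $(x,y,z)$ identifies a neighbourhood with a product. Given $s\in\R^d$, define $s_i$ for the omitted indices by $\sum_{I_j}s_i=0$. Send $(y,s)$ to the point $(x_i(p_\nu)e^{s_i},y,z(p_\nu))$, and use the $s_i$ with $x_i(p_\nu)=0$ to give the translation coordinates in $\hat S_{p_\nu}$. On any compact subset of $\hat S_p$ this is an embedding for large $\nu$. It takes coordinate derivatives to b-derivatives, which are continuous. This gives convergence, and bounded geometry follows by compactness.

On a model the functions $\log x_H$, or the coordinates $s$ replacing them, are uniformly Lipschitz. So a ball of radius $R$ has volume $O(R^n)$ in each of the finitely many charts of Definition \ref{family}.
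\end{proof}

\subsection{Derived manifolds with a-corners}

We use the structured spaces of Lurie \cite{Luri} and Spivak \cite{Spiv}, relative to $B$.

\begin{dfn}
Let ${\bf U}_B$ be the category of open subsets $U\subseteq B\times\R^{k,m}$ and a-smooth maps over $B$. A {\it derived space over\/} $B$ is a pair $\bZ=(Z,\O)$, where $Z$ is a topological space, and $\O$ is a functor from ${\bf U}_B$ to hypercomplete sheaves of spaces on $Z$. We require $\O$ to preserve finite products, pullbacks of open inclusions, and covers. Thus $\O(B\times\R)$ and $\O(B\times\lb0,\infty))$ form a homotopical version of a sheaf of local $C^\infty$-rings with a-corners, as in \cite[\S 8.2]{FrJo}. Every manifold with a-corners over $B$ is a derived space over $B$.

For $V\subseteq B\times\R^N$ open and $\kappa:V\to\R^q$ a-smooth, the {\it derived zero set\/} $\bZ(\kappa)$ represents the functor
\[
\bZ\longmapsto\Gamma\bigl(Z,\fib(\kappa:\O(V)\to\O(B\times\R^q))\bigr),
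\]
where $\fib$ is the homotopy fibre over $0$. It has underlying space $\kappa^{-1}(0)$ and virtual dimension $\dim V-q$. A {\it derived manifold with a-corners over\/} $B$ is a derived space locally of this form. We use two general facts from \cite[\S 2--\S 3]{Luri}: derived zero sets exist, and a sheaf covered by representable open subfunctors is representable.
\end{dfn}

\begin{dfn}
For a presheaf of sets $\cF$ on ${\bf U}_B$, let $\O(\cF)$ be the homotopy colimit of the $\O(U)$ over all $U\to\cF$. If $\bZ=U$, this is the sheaf associated to $\cF|_U$. This is the usual passage from ordinary to derived families, as in \cite[\S 5]{Pard1}: a derived ring of functions is a sifted colimit of free ones, and derived base change commutes with such colimits.

For $b\in B$, let ${\bf G}_b$ be the category of germs $(U,p)$ with $p$ over $b$. The stalks of $\cF$ form a presheaf $\cF^\flat$ on ${\bf G}_b$. If $\cF$ consists of maps or sections, then $\cF^\flat=\coprod_u\cF_u$, where $\cF_u$ consists of the germs whose value over $p$ is $u$.
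\end{dfn}

\begin{lem}
\label{stalk}
Each $z\in Z$ determines a point\/ $b\in B$ and a functor $\Lambda$ from presheaves on ${\bf G}_b$ to spaces, preserving disjoint unions and finite products, with\/ $\O(\cF)_z\simeq\Lambda(\cF^\flat)$ naturally in $\cF$.
\end{lem}

\begin{proof}
As $\O$ preserves intersections and covers, each component of $\O(U)_z$ comes from all the neighbourhoods of a unique point of $U$. So $\O(U)_z=\coprod_{p\in U}\O_z(U,p)$, where $\O_z(U,p)$ depends only on the germ. Taking $U=B$ defines $b$, and $\O_z$ is a product-preserving functor on ${\bf G}_b$. Let $\Lambda$ be its colimit-preserving extension to presheaves of spaces. It preserves finite products, as products of spaces distribute over colimits. Finally $\O(\cF)_z$ and $\Lambda(\cF^\flat)$ both preserve colimits in $\cF$, and they agree on representables.
\end{proof}

\section{Moduli functors of elliptic equations}
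\label{s3}

\subsection{The moduli functor}

Let $\pi:X\to B$ be a family, $W\to X$ a fibre bundle whose fibres are manifolds without boundary, and $F\to W$ a vector bundle. Let $P$ be a nonlinear differential operator of order $m\ge1$ along $\cV$, taking a section $u$ of $W$ to a section of $u^*F$. That is, $P(u)$ is locally an a-smooth function of the point of $X$ and of the derivatives of $u$ of order at most $m$ along a frame of $\cV$. Normal fields annihilate a-smooth functions on their hypersurfaces, so $P$ restricts to an operator $P_Y$ on each wall $Y$.

\begin{dfn}
{\it Asymptotic conditions\/} consist of a set $\cD$ of walls, possibly empty, and for each $Y\in\cD$ a strict map $C_Y\to B_Y$ and a solution $\gamma_Y$ of $P_Y=0$ on $Y\times_{B_Y}C_Y$. We require $c\mapsto\gamma_Y(c)$ to be a topological embedding, for the Hausdorff distance between graphs. Write $r_Y$ for the fibre dimension of $C_Y$, and $D$ for the union of the walls in $\cD$.
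\end{dfn}

\begin{dfn}
\label{functor}
For $U\in{\bf U}_B$ put $X_U=X\times_BU$, a family over $U$. Let $\Sec(U)$ be the set of sections $u$ of $W$ over $X_U$ which restrict on each $Y\in\cD$ to $\gamma_Y(c)$, for some a-smooth $c:U\times_BB_Y\to C_Y$. Let $\Obs(U)$ be the set of pairs $(u,f)$ with $u\in\Sec(U)$ and $f\in\Gamma_D(u^*F)$. Here and below $\Gamma_D$ denotes sections vanishing on $D$. Both $P$ and the zero section map $\Sec\to\Obs$. The {\it moduli functor\/} is
\[
\Sol(\bZ)=\Gamma\bigl(Z,\O(\Sec)\times_{P,\O(\Obs),0}\O(\Sec)\bigr).
\]
A {\it solution\/} is a pair $(b,u)$, where $u$ is a section over $X_b$ satisfying $P(u)=0$ and the asymptotic conditions. By Lemma \ref{stalk}, an element of $\Sol(\bZ)$ assigns a solution to each point of $Z$. If $\bZ=U$ it is just an a-smooth family of solutions.
\end{dfn}

\begin{dfn}
\label{adm}
Call a leaf of positive depth {\it soft\/} if it has depth one and lies in $D$, and {\it rigid\/} otherwise. Let $(b,u)$ be a solution, and $L$ the linearization of $P$ at $u$. We call $u$ {\it admissible\/} if $L$ is elliptic along $\cV$ at every point of $X_b$, and:
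\begin{itemize}
\item[(A1)] For each rigid leaf $S\subset X_b$, the equation $L_Sv=0$ has no nonzero bounded solution on $\hat S$.
\item[(A2)] For each soft leaf $S\subset X_b$, the space $K_S$ of solutions of $L_Sv=0$ with $|v(y,s)|\le C(1+|s|)$ consists of sections independent of $s$. For each $Y\in\cD$ meeting $X_b$, the fibre derivative of $\gamma_Y$ at $u|_Y$ is an isomorphism $\R^{r_Y}\to\bigoplus_{S\subset Y}K_S$.
\end{itemize}
Nothing is assumed on the principal leaves. Write $\Sol^{\rm ad}\subseteq\Sol$ for the subfunctor of families all of whose members are admissible.
\end{dfn}

\begin{dfn}
For an end $Y=H$ put $\rho_Y=x_H$. For a neck $Y\subseteq H\cap H'$, let $\rho_Y$ equal $x_H+x_{H'}$ near $Y$ and be positive off $Y$. Put $\rho=\prod_{Y\in\cD}\rho_Y$, scaled so that $\rho\le1$. The b-derivatives of $\log\rho$ of positive order are bounded. By Lemma \ref{basic}(b), an a-smooth section vanishes on $D$ if and only if it is $O(\rho^\delta)$ for some $\delta>0$, and its b-derivatives then decay too.

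For a principal leaf $S$ and small $\delta>0$, put
\[
\ind_SL=\dim\{v=O(\rho^\delta):Lv=0\}-\dim\{\psi=O(\rho^{-\delta}):L^*\psi=0\},
\]
where $v,\psi$ are smooth sections on $S$. For admissible solutions we show in \S\ref{s43} that both terms are finite and independent of small $\delta$.
\end{dfn}

\subsection{The representability theorem}

Here is our main result. It is proved in \S\ref{s52}.

\begin{thm}
\label{main}
The subfunctor $\Sol^{\rm ad}\subseteq\Sol$ is open, and is represented by a derived manifold with a-corners $\cM$ over $B$. Furthermore:

\noindent{\bf(a)} Each point of\/ $\cM$ has a neighbourhood\/ $\bZ(\kappa)$, for $\kappa:V\to\R^q$, on which the universal solution is the restriction of an a-smooth section over $X_V$.

\noindent{\bf(b)} Let\/ $(b,u)$ be admissible, and let\/ $(b_\nu,u_\nu)$ be any solutions. These are eventually admissible and converge to $(b,u)$ in $\cM$ if and only if\/ $b_\nu\to b$ and the $C^m$ distance on $X_{b_\nu}$ from $u_\nu$ to a fixed extension of\/ $u$ tends to zero. The space $\cM$ is Hausdorff and second countable.

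\noindent{\bf(c)} Let\/ $T_u$ be the space of variations of\/ $u$ over $X_b$ which are tangent to the asymptotic conditions. At each point of a chart, the fibre derivative of\/ $\kappa$ has the same kernel and cokernel as $L:T_u\to\Gamma_D(u^*F)$. The virtual dimension at\/ $(b,u)$ is
\begin{equation}
\label{vdim}
\dim B+\textstyle\sum_Yr_Y+\sum_S\ind_SL,
\end{equation}
summed over the walls $Y\in\cD$ meeting $X_b$ and the principal leaves $S$ of\/ $X_b$.
\end{thm}

Part (b) contains the injectivity and surjectivity of gluing. Part (a) contains the exponential decay of all derivatives in the neck lengths. Representability supplies the coordinate changes between Kuranishi charts and all their compatibilities.

\begin{cor}
\label{regular}
Call\/ $u$ {\bf regular} if\/ $L:T_u\to\Gamma_D(u^*F)$ is onto. The regular admissible solutions form an open subset of\/ $\cM$ which is a manifold with a-corners, strict over $B$. Replacing each boundary coordinate $t$ by $r=-1/\log t$ makes it an ordinary manifold with corners, independently of choices.
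\end{cor}

\begin{proof}
The first claim follows from Theorem \ref{main}(c) and Lemma \ref{basic}(c). An a-smooth function is smooth in $r$, since $\pd_r=r^{-2}t\pd_t$ and $t^\alpha$ vanishes to infinite order in $r$. A change of coordinate $t'=ft^a$ gives $r'=r/(a-r\log f)$, which is smooth.
\end{proof}

\subsection{Examples}

\begin{ex}
{\bf(a)} Suppose the depth is at most one and $L_S=\pd_s+A$, with $A$ self-adjoint on the closed manifold $S$. Then (A1) says that $A$ is invertible, and (A2) says that $\ker A$ is the tangent space to the fibre of $C_Y$. These are the nondegenerate and Morse--Bott cases of Floer theory.

\noindent{\bf(b)} In any depth, let $P(u)=\d^*\d u+f(x,u)$, and suppose the metrics on the models are products. Suppose $u$ is strictly stable on each leaf $S$ of positive depth, that is, $\d^*\d+\pd_uf\ge c>0$ on $S$. Then $L_S$ is self-adjoint and invertible on $L^2$, which gives (A1) as in the proof of Lemma \ref{props}(c). The Morse index and nullity on the principal leaves are arbitrary.

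\noindent{\bf(c)} Soft and rigid leaves occur together for the equation $\bar\pd u=\overline{\nabla{\mathcal W}(u)}$ of \cite{GMW}, on the plane compactified to a polygon. At the vertices $u$ is a critical point of the holomorphic function $\mathcal W$. On the edges it is a gradient line, and $C_Y$ records its translates.
\end{ex}

\begin{ex}
\label{counter}
Put $T=-\log t$. Let $X$ be the family of circles $\R/2T\Z$ with two necks, whose principal leaves at $t=0$ are the limits around $s=0$ and $s=T$. Add a parameter $\tau\in\R$ to the base.

\noindent{\bf(a)} Consider $u''=\tau\phi'$, for $\phi$ a fixed bump function of integral one, with constant asymptotic conditions. The bounded solutions on the models are constant, but $v=s$ violates (A2). On a smooth fibre the solution with $u(0)=0$ is $O(\tau)$ in $C^2$, and $u'=-\tau/2T$ in the middle of the necks. But an a-smooth section has derivative $O(e^{-\alpha T})$ there. So parts (a) and (b) of Theorem \ref{main} cannot both hold at $t=\tau=0$, $u=0$.

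\noindent{\bf(b)} On the tori $X\times X$, over the diagonal of the base, consider $\pd_{\bar z}u=\tau(\phi(z)-\phi(z-T))$, with $\phi$ a radial bump function of integral $\pi$. All solutions on the models with the growth allowed in Definition \ref{adm} are constant, but the constants violate (A1) in depth two. Off the supports, $u=\tau T^{-1}E(z/T)$ up to a constant, where $E$ is an elliptic function for $2\Z+2i\Z$ with simple poles at $0$ and $1$. At $z=T\zeta$, for generic $\zeta$, the derivative $\tau T^{-2}E'(\zeta)$ again decays too slowly.
\end{ex}

\section{Linear theory}
\label{s4}

\subsection{Weighted estimates}

\begin{dfn}
Let $M$ be a model of a family, over a fixed compact subset of the base. A {\it weight\/} is a positive function $w$ with $\log w$ Lipschitz. Its {\it slope\/} is the Lipschitz constant, which we assume uniformly bounded. After changing $w$ by a bounded factor, all derivatives of $\log w$ of positive order are bounded by multiples of the slope. Put
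\[
\|v\|_{k,w}=\sup\nolimits_{p\in M}w(p)^{-1}\|v\|_{L^2_k(B_1(p))}.
\]
We write $\dist$ for the distance from some base point.

A {\it bordered operator\/} has the form
\[
\cL(v,\lambda)=\Bigl(Lv-\sum\nolimits_j\lambda_je_j,\ \Bigl(\int_M\langle v,\phi_i\rangle\Bigr)_i\Bigr).
\]
Here $L$ is induced by an a-smooth elliptic operator of order $m$. The finitely many {\it borders\/} $e_j,\phi_i$ have uniformly bounded derivatives and supports of uniformly bounded diameter. The number attached to a border is normed by dividing it by the value of $w$ at a point of the support. The formal adjoint $\cL^*$ has the same form. We say that $\cL$ {\it satisfies the estimate with weight\/} $w$ if
\begin{equation}
\label{est}
\|(v,\lambda)\|_{m,w}\le C\|\cL(v,\lambda)\|_{0,w}
\end{equation}
whenever the left side is finite. The same then holds with $(k+m,k)$ in place of $(m,0)$, by interior elliptic estimates.
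\end{dfn}

\begin{lem}
\label{compact}
Take a sequence of models, weights $w_\nu$, and bordered operators $\cL_\nu$ built from one $L$ and a bounded number of borders. Suppose $\|(v_\nu,\lambda_\nu)\|_{m,w_\nu}=1$ and\/ $\|\cL_\nu(v_\nu,\lambda_\nu)\|_{0,w_\nu}\to0$. Then there are points $p_\nu$ such that, for a subsequence, the models based at\/ $p_\nu$ converge to a model, $w_\nu/w_\nu(p_\nu)$ converges to a weight\/ $w_\infty$, and\/ $(v_\nu,\lambda_\nu)/w_\nu(p_\nu)$ converges to a nonzero $(v,\lambda)$ with
\[
v=O(w_\infty),\qquad\cL_\infty(v,\lambda)=0.
\]
The borders of\/ $\cL_\infty$ are the limits of those staying at bounded distance from $p_\nu$.
\end{lem}

\begin{proof}
By the interior estimate, the weighted size of some $\lambda_{\nu,j}$, or the weighted $L^2$ norm of $v_\nu$ on some unit ball, is bounded below. Choose $p_\nu$ there. By translation invariance it is the base point of its model, and its image in $X$ subconverges. Now apply Lemma \ref{limits}, Rellich's lemma and elliptic regularity.
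\end{proof}

\begin{lem}
\label{props}
Suppose \eqref{est} holds. There is $\eta>0$, depending only on $C$ and the uniform bounds, such that:

\noindent{\bf(a)} The estimate persists, uniformly, if\/ $w$ is multiplied by a weight of slope at most\/ $\eta$, or the coefficients of\/ $L$ are changed by at most\/ $\eta$. This also applies to an estimate for sections vanishing on a given set.

\noindent{\bf(b)} If\/ $\cL^*$ is injective on sections which are $O(w^{-1})$, then $\cL$ is bijective between the spaces in \eqref{est}.

\noindent{\bf(c)} Suppose $M=S\times\R^d$ with\/ $d\ge1$, there are no borders, and\/ $w=f(y)e^{a\cdot s}$. Then $L^*\psi=0$ has no nonzero solution which is $O(w^{-1}e^{\eta\dist})$.
\end{lem}

\begin{proof}
Conjugating by a weight of slope $\eta$ changes $\cL$ by $O(\eta)$, which gives (a).

Apply (a) to the weight $we^{\eta\dist(p,\cdot)}$. This bounds the weighted norm of $(v,\lambda)$ near $p$ by the supremum over $p'$ of $e^{-\eta\dist(p,p')}$ times the weighted norm of $\cL(v,\lambda)$ near $p'$. Square this and sum over a net. As volume growth is polynomial, $\cL$ is bounded below from $wL^2_m$ to $wL^2$. In (b), an element of the cokernel lies in the kernel of $\cL^*$ and is $O(w^{-1})$ by regularity, so $\cL$ is onto $wL^2$. For data of finite norm $\|\cdot\|_{0,w}$, cut off, solve, and take a weak limit using \eqref{est}.

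For (c), the operator $w^{-1}Lw$ is translation invariant. Its Fourier transform in $s$ is a continuous family $I(\xi):L^2_m(S)\to L^2(S)$, $\xi\in\R^d$, uniformly bounded below by the last paragraph. The elliptic estimate for $L^*$ gives $|\xi|^m\|\psi\|\le C(\|I(\xi)^*\psi\|+\|\psi\|)$. So $I(\xi)$ is onto for large $\xi$, and hence for all $\xi$ by the continuity method. Thus $L:wL^2_m\to wL^2$ is invertible. Decreasing $\eta$, it stays invertible with $we^{-2\eta\dist}$ in place of $w$. Integrating by parts, $\psi$ is then orthogonal to every compactly supported section.
\end{proof}

\subsection{A uniform Liouville theorem}

In the rest of \S\ref{s4}, $L$ is a linear elliptic operator along $\cV$ on $X$. On each $Y\in\cD$ we are given a-smooth solutions $h_{Y,1},\ldots,h_{Y,r_Y}$ of $L_Yh=0$. We assume (A1) and (A2) on $X_0$, with the $h_{Y,a}$ in place of the derivatives of $\gamma_Y$.

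For each soft leaf $S\subset X_0$ choose $\dim K_S$ sections on $X$, each supported in a small chart about a point of $S$, whose integrals over $S$ pair nondegenerately with $K_S$. For a given $Y$ this gives $r_Y$ sections $\phi_{Y,a}$. The matrix $\int_{Y_b}\langle h_{Y,a'},\phi_{Y,a}\rangle$ is invertible for $b=0$, and so for $b\in B_Y$ near $0$.

\begin{prop}
\label{liou}
There are $\eta>0$ and a compact neighbourhood\/ $B_0$ of\/ $0$ such that, for all leaves $S$ over $B_0$:

\noindent{\bf(a)} If\/ $S$ is rigid, then $L_S$ satisfies the estimate, with a uniform constant, for all weights of slope at most\/ $\eta$. This uses only\/ {\rm(A1)}.

\noindent{\bf(b)} If\/ $S\subset Y$ is soft, then every solution of\/ $L_Sv=0$ which is $O(e^{\eta\dist})$ is a linear combination of the $h_{Y,a}$. It vanishes if\/ $\int_S\langle v,\phi_{Y,a}\rangle=0$ for all\/ $a$.
\end{prop}

\begin{proof}
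The union of the rigid leaves is closed. So Lemma \ref{compact} and (A1) give (a) for the weight $1$, and Lemma \ref{props}(a) gives the rest of (a).

For (b), consider $L_Y$ bordered by the $\phi_{Y,a}$, on the principal leaves of $Y\to B_Y$. Over $0$ it is injective on bounded sections, by the choice of borders. A bounded solution on a deeper model of $Y$ pulls back to one on a rigid model of $X$, and so vanishes. Hence, as in (a), this operator satisfies a uniform estimate near $0$ for weights of small slope. Given a solution independent of $s$, subtract a combination of the $h_{Y,a}$ to make its pairings with the $\phi_{Y,a}$ zero. The estimate shows that the difference vanishes.

It remains to prove independence of $s$. If this fails, there are soft leaves $S_\nu\subset Y$ over $b_\nu\to0$, and solutions $v_\nu=O(e^{\eta_\nu\dist})$ with $0<\eta_\nu\to0$ and $\pd_sv_\nu\ne0$. Let $p_\nu$ maximize $e^{-2\eta_\nu\dist}|\pd_sv_\nu|$. Translate and scale so that $s(p_\nu)=0$ and $|\pd_sv_\nu(p_\nu)|=1$. Then $\pd_sv_\nu$, which is also a solution, and its derivatives are uniformly $O(e^{2\eta_\nu\dist(p_\nu,\cdot)})$. Subtract a combination of the $h_{Y,a}$ so that $v_\nu(\cdot,0)$ pairs to zero with the $\phi_{Y,a}$.

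Now $L_S-L_Y$ is an operator of order $m-1$ composed with $\pd_s$. So $L_Yv_\nu(\cdot,s)$ is controlled by $\pd_sv_\nu$, and the pairings of $v_\nu(\cdot,s)$ are controlled by its integral from $0$ to $s$. The estimate on $S_\nu$ bounds the local norm of $v_\nu$ near $(y,s)$ by
\[
C(1+|s|)\exp\bigl(C\eta_\nu(\dist(p_\nu,y)+|s|)\bigr).
\]
A subsequence therefore converges to a solution $v$ on a model over $0$, with $\pd_sv$ bounded and nonzero. By (A1) the leaf is soft. Then $|v|\le C(1+|s|)$, contradicting (A2).
\end{proof}

\subsection{Uniform invertibility}
\label{s43}

\begin{dfn}
\label{borders}
Fix a nonzero bump function $\chi\ge0$ on $\R$. For a neck $Y\subseteq H\cap H'$ in $\cD$, over $\{t_j=0\}$, put $\sigma_Y=\log(x_H/x_{H'})$. For $t_j(b)>0$ define
\[
\mu_{Y,a}(v)=\int_{X_b}\langle v,\phi_{Y,a}\rangle\chi(\sigma_Y).
\]
The border $\phi_{Y,a}\chi(\sigma_Y)$ sits in the middle of the neck, and has bounded b-derivatives. If $v$ is a-smooth then $\mu_{Y,a}(v)$ extends a-smoothly over $t_j=0$, where it is a fixed positive multiple of $\int_{Y_b}\langle v,\phi_{Y,a}\rangle$. To see this, substitute $(x_1,x_2)=(t_j^{1/2}e^s,t_j^{1/2}e^{-s})$ in a chart with $t_j=x_1x_2$. The integrand becomes a-smooth, with compact support in $(y,s)$. Write $\mu$ for the collection of all the $\mu_{Y,a}$.

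Suppose we are also given sections $e_1,\ldots,e_q$ and $\phi_1,\ldots,\phi_{q'}$ on $X$, supported near compact subsets of principal leaves of $X_0$. Put $\ell_i(v)=\int_{X_b}\langle v,\phi_i\rangle$ and $\lambda\cdot e=\sum\lambda_je_j$, and define
\begin{equation}
\label{bigL}
\cL(v,\lambda)=\bigl(Lv-\lambda\cdot e,\ \ell(v),\ \mu(v)\bigr).
\end{equation}
On each principal leaf over $b$ near $0$ we keep those borders which lie on it. We call the $e_j,\phi_i$ {\it good\/} if on the principal leaves of $X_0$, for all small $\delta>0$, $\cL$ is injective on sections which are $O(\rho^\delta)$, and $\cL^*$ on sections which are $O(\rho^{-\delta})$. This depends only on $L|_{X_0}$.
\end{dfn}

\begin{lem}
\label{escape}
Let\/ $\delta_0>0$ be small and\/ $0<\delta\le\delta_0$. Suppose points $p_\nu$ of principal leaves converge to a point of a leaf\/ $S$ of positive depth over $B_0$. Let\/ $w_\nu$ be nonzero combinations of\/ $\rho^{\delta_0}$ and\/ $\rho^\delta$ with nonnegative coefficients, and form limits $w_\infty,\cL_\infty$ as in Lemma\/ {\rm\ref{compact}}.

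Then $\cL_\infty$ is injective on sections which are $O(w_\infty)$. If\/ $S\subset X_0$ and\/ $w_\nu=\rho^{\delta_0}$, then $\cL_\infty^*$ is injective on sections which are $O(w_\infty^{-1})$.
\end{lem}

\begin{proof}
The weights have slope $O(\delta_0)$. If $S$ is rigid then no border survives in the limit, and we apply Proposition \ref{liou}(a) and Lemma \ref{props}(c).

If $S\subset Y$ is soft, then for a subsequence $\rho/\rho(p_\nu)$ converges to
\[
\rho_\infty=f_+(y)e^s+f_-(y)e^{-s},
\]
where each of $f_\pm$ is either zero or a weight on $S$. Both are nonzero exactly when $Y$ is a neck and $\sigma_Y(p_\nu)$ stays bounded. In that case the borders $\phi_{Y,a}\chi$ on $S$ survive, and otherwise none do. By Proposition \ref{liou}(b), a solution $v=O(w_\infty)$ is independent of $s$. If one of $f_\pm$ is zero then $w_\infty\to0$ in one direction, so $v=0$. Otherwise the borders force $v=0$.

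For the adjoint, suppose $L_S^*\psi+\sum_a\beta_a\phi_{Y,a}\chi=0$ and $\psi=O(\rho_\infty^{-\delta_0})$. If the borders are present then $\psi$ decays exponentially in $|s|$. Each $h\in K_S$ decays exponentially on $S$, since it is a-smooth and vanishes on the deeper leaves by (A1). So for small $\delta_0$ we may pair the equation with $h$ and integrate by parts. This gives $\beta=0$.

In all cases, then, $L_S^*\psi=0$ and $\psi=O(w^{-1})$, with $w=(f_\pm e^{\pm s})^{\delta_0}$ for some sign. The operator $L_S$ satisfies the estimate with this weight. Indeed, a limit in Lemma \ref{compact} lives either on a rigid model, or on $\hat S$ with a multiple of $w$, and we have excluded both. Lemma \ref{props}(c) now gives $\psi=0$.
\end{proof}

\begin{thm}
\label{linear}
Good borders exist, with\/ $q'-q=\sum_S\ind_SL$ summed over the principal leaves of\/ $X_0$. For any good borders there are $\delta_0,\epsilon>0$ and a neighbourhood\/ $B_1$ of\/ $0$ such that, on all principal leaves over $B_1$:

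\noindent{\bf(a)} For each\/ $\delta\in(0,\delta_0]$ the operator \eqref{bigL} is bijective for the weight\/ $\rho^\delta$, and satisfies \eqref{est} with a constant depending only on $\delta$.

\noindent{\bf(b)} Let\/ $R$ be an a-smooth operator of order at most\/ $m$ on the fibre, vanishing on $D$, with coefficients bounded by $\epsilon$. Then \eqref{bigL} with\/ $L+R$ in place of\/ $L$ is injective on sections which are $O(\rho^\delta)$, for every $\delta>0$.
\end{thm}

\begin{proof}
Fix $\delta\le\delta_0$ and a principal leaf over $B_0$. Points leaving every compact subset of the leaf accumulate in positive depth. So by Lemmas \ref{compact} and \ref{escape}, there is a compact set such that $L$ satisfies the estimate for sections vanishing on it, uniformly for the weights $\rho^{\delta_0}+\theta\rho^\delta$, $0\le\theta\le1$. Cutting off and letting $\theta\to0$, we find:
\begin{equation}
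\label{improve}
\text{if $v=O(\rho^\delta)$ and $Lv$ has compact support, then $v=O(\rho^{\delta_0})$.}
\end{equation}
Using the weights $\rho^{\delta_0}e^{-\eta'\min(\dist,N)}$ in Lemma \ref{props}(a) and letting $N\to\infty$, we even get $v=O(\rho^{\delta_0}e^{-\eta'\dist})$ for some $\eta'>0$. The norm of a solution of $Lv=0$ is controlled by its $L^2$ norm on a compact set, so these solutions form a finite-dimensional space $\mathcal K$, independent of $\delta$.

Over $0$ the same arguments apply to $L^*$ with the weight $\rho^{-\delta_0}$. They give extra exponential decay, and a finite-dimensional null space ${\mathcal K}^*$. This can only shrink as $\delta_0$ decreases, so we may assume it has stabilized. On each principal leaf of $X_0$ choose the $\phi_i$ dual to a basis of $\mathcal K$, and the $e_j$ dual to a basis of ${\mathcal K}^*$. If $\cL(v,\lambda)=0$, the extra decay of $v$ lets us pair with ${\mathcal K}^*$ and integrate by parts. So $\lambda=0$, and then $v=0$. The adjoint is treated symmetrically. Thus these borders are good.

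Now take any good borders and $\delta_0$ small. By Lemma \ref{compact}, there is a compact neighbourhood $B_1\subseteq B_0$ of $0$ over which $\cL$ satisfies a uniform estimate with weight $\rho^{\delta_0}$, and $\cL^*$ is injective on sections which are $O(\rho^{-\delta_0})$. Indeed, limits over $0$ on principal leaves are excluded by goodness, and the others by Lemma \ref{escape}.

For (b), the first assertion of Lemma \ref{escape} holds for $L+R$ on the given fibre. This is because $R=0$ on soft leaves, and the estimate on rigid leaves is stable by Lemma \ref{props}(a). So \eqref{improve} holds for $L+R$, and we may take $\delta=\delta_0$. Then (b) follows from the stability of the estimate just proved.

For (a), suppose the estimate with weight $\rho^\delta$ fails over $B_1$. Lemma \ref{compact} gives a nonzero limit over a point of $B_1$. This contradicts (b) with $R=0$ if its leaf is principal, and Lemma \ref{escape} if not. Finally $\rho^{-\delta}\le\rho^{-\delta_0}$, so Lemma \ref{props}(b) gives bijectivity.
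\end{proof}

\section{The inverse function theorem}
\label{s5}

\subsection{A-smooth solutions of nonlinear equations}

\begin{thm}
\label{ift}
Let\/ $U\in{\bf U}_B$ and\/ $p\in U$, and pull back the borders of Definition\/ {\rm\ref{borders}} to $X_U$. Let\/ $Q$ be an a-smooth nonlinear operator of order $m$ between vector bundles on $X_U$, with\/ $Q(0)=0$ on $D$ and on the fibre $X_p$. Suppose its linearization $L$ at\/ $0$ is elliptic, and satisfies the conclusion of Theorem\/ {\rm\ref{linear}(a)} near $p$. Let\/ $g:U\to\R^{q'}$ be a-smooth with\/ $g(p)=0$.

Then there is a unique germ at\/ $p$ of an a-smooth pair $(v,\lambda)$ such that\/ $v=0$ on $D\cup X_p$, $\lambda(p)=0$, and
\begin{equation}
\label{nonlin}
Q(v)=\lambda\cdot e,\qquad\ell(v)=g,\qquad\mu(v)=0.
\end{equation}
\end{thm}

\begin{proof}
We first solve on the fibres over the interior $U^\circ$. Fix $k>n/2$, and choose $\delta$ small enough that $Q(0)$ and its b-derivatives are $O(\rho^{2\delta})$. As $Q(0)$ vanishes on $X_p$, its norm $\|Q(0)\|_{k,\rho^\delta}$ on $X_b$ tends to zero as $b\to p$. Write $Q(v)=Q(0)+Lv+N(v)$. Since $\rho\le1$, Sobolev multiplication gives
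\[
\|N(v)-N(v')\|_{k,\rho^\delta}\le C\bigl(\|v\|_{k+m,\rho^\delta}+\|v'\|_{k+m,\rho^\delta}\bigr)\|v-v'\|_{k+m,\rho^\delta}
\]
for small $v,v'$. By the contraction principle, \eqref{nonlin} has a unique solution in a ball of fixed radius, for each $b\in U^\circ$ near $p$. Its norm tends to zero as $b\to p$. Any two germs as in the theorem lie in this ball near $p$ if $\delta$ is small enough. This proves uniqueness.

Next we bound the b-derivatives. By elliptic regularity all vertical derivatives of $v$ are $O(\rho^\delta)$. Lift the coordinate b-vector fields of $U$ to $X_U$. Their flows identify nearby interior fibres, with bounded derivatives and bounded distortion of $\rho$. In these identifications \eqref{nonlin} is a smooth family of equations in Banach spaces, so $(v,\lambda)$ is smooth over $U^\circ$.

Choose connections patched from trivial ones by a partition of unity. Let $\zeta$ be an a-smooth b-vector field on $X_U$ which projects to $U$. Differentiating \eqref{nonlin} gives
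\begin{equation}
\label{diff}
\cL_v(\nabla_\zeta v,\zeta\lambda)=\bigl(\lambda\cdot\nabla_\zeta e-Q_\zeta(v),\ \zeta g-\ell_\zeta(v),\ -\mu_\zeta(v)\bigr).
\end{equation}
Here $\cL_v$ is the bordered linearization at $v$, which is a small perturbation of $\cL$. Also $Q_\zeta(v)=\nabla_\zeta(Q(v))-\d Q_v(\nabla_\zeta v)$ is an a-smooth operator of order at most $m$ along $\cV$, and $\ell_\zeta,\mu_\zeta$ are obtained by differentiating the borders and the volume density. The right side of \eqref{diff} is bounded for the weight $\rho^\delta$. On differentiating repeatedly, each new term is a derivative of $Q(0)$, or has a lower derivative of $v$ as a factor, or belongs to a border $e_j$ or $\phi_i$, where $\rho$ is bounded below. So by induction all b-derivatives of $v$ are $O(\rho^\delta)$, and those of $\lambda$ are bounded.

It remains to prove decay of normal derivatives. Fix a hypersurface $H$ of $X_U$. Choose $\zeta$ equal on $H$ to its normal field, and projecting to $t\pd_t$ if $H$ lies over $\{t=0\}$, or to zero if $H$ is an end. Such $\zeta$ exist in each chart, and hence globally. If $f$ is an a-smooth function then $\zeta f$ vanishes on $H$. So does $[\zeta,\zeta']$, as a section of ${}^bTX_U$, for any a-smooth b-vector field $\zeta'$. Hence the coefficients of $Q_\zeta$ and $\ell_\zeta$, and also $\nabla_\zeta e$ and $\zeta g$, are $O(x_H^\beta)$ for some $\beta>0$. Thus $Q_\zeta(v)$ is both $O(x_H^\beta)$ and $O(\rho^\delta)$, so it is $O(x_H^{\beta/2}\rho^{\delta/2})$.

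The term $\mu_\zeta(v)$ is treated in the same way, except for the derivative of $\chi(\sigma_Y)$. If $H$ is not one of the two hypersurfaces defining $Y$, then $\zeta\sigma_Y$ is a-smooth and vanishes on $H$. If it is one of them, then $x_H$ and $\rho$ are comparable on the support of the border, so there $O(\rho^\delta)=O(x_H^{\delta/2}\rho^{\delta/2})$.

Therefore the right side of \eqref{diff} is bounded for the weights $\rho^{\delta/2}(x_H+\theta)^\alpha$, for small $\alpha>0$, uniformly in $\theta\in(0,1]$. By Lemma \ref{props}(a), $\cL_v$ satisfies a uniform estimate for these weights near $p$ if $\alpha$ is small. Letting $\theta\to0$ gives $\nabla_\zeta v=O(x_H^\alpha)$. In a chart with $H=\{x_i=0\}$ the field $\zeta-x_i\pd_{x_i}$ vanishes on $H$, so $x_i\pd_{x_i}v=O(x_i^\alpha)$ after decreasing $\alpha$. The same estimate bounds $\zeta\lambda_j$ by a multiple of $x_H^\alpha$ on the support of $e_j$. On this support each boundary coordinate $t$ of $U$ is comparable to $x_H$ for some $H$ over $\{t=0\}$, so $t\pd_t\lambda_j=O(t^\alpha)$.

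By Lemma \ref{basic}(a), $v$ and $\lambda$ are a-smooth. They vanish where required and satisfy \eqref{nonlin} everywhere, by continuity.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\label{s52}

Let $(0,u)$ be an admissible solution. Extend $u$ over $X$, and use a fibrewise exponential map to identify a neighbourhood of its graph with a vector bundle, so that $u=0$. Identify $F$ there with a bundle pulled back from $X$. Identify $C_Y$ locally with $B_Y\times\R^{r_Y}$, with $u$ at the origin, and put $r=\sum r_Y$. We may assume that every wall meets $X_0$.

\smallskip
\noindent{\bf Step 1: the chart.} For small $b,c,c'$, the sections $\gamma_Y(c)$ and $\gamma_{Y'}(c')$ agree on $Y\cap Y'$ when $Y\ne Y'$. Indeed, the leaves there are rigid, and the difference is a bounded solution of a small perturbation of $L_S$, so Proposition \ref{liou}(a) applies. By Lemma \ref{basic}(d) there is a section $u_0(c)$ over a neighbourhood of the origin in $B\times\R^r$, which equals $\gamma_Y(c_Y)$ on each $Y\in\cD$ and equals $u$ over the origin.

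The linearization at $u_0$ satisfies the assumptions of \S\ref{s4}, with $h_{Y,a}$ the derivatives of $\gamma_Y$ in $c_Y$. Choose good borders on $X$ as in Theorem \ref{linear}. Apply Theorem \ref{ift} over $B\times\R^r\times\R^{q'}$, with coordinates $(b,c,a)$, to $Q(v)=P(u_0+v)$ and $g=a$. On a neighbourhood $V$ of the origin we obtain $u_1=u_0+v\in\Sec(V)$ and $\kappa:V\to\R^q$ with
\[
P(u_1)=\kappa\cdot e,\qquad\ell(u_1-u_0)=a,\qquad\mu(u_1-u_0)=0.
\]
The first equation defines a map $\bZ(\kappa)\to\Sol$. Write $u_p$ for the value of $u_1$ over $p\in V$.

The linearization at $u_1$ agrees with that at $u_0$ on $D$ and over the origin, so the same borders are good for it. Shrink $V$ so that Proposition \ref{liou} and Theorem \ref{linear} apply to it over all of $V$. Then $u_p$ is admissible for every $p\in\kappa^{-1}(0)$.

\smallskip
\noindent{\bf Step 2: coordinates of a section.} Let $u'$ be a section near $u$ satisfying the asymptotic conditions. We define $c(u')\in\R^r$ as follows. For an end $Y$, let $c_Y$ be the asymptotic value of $u'$. For the necks, determine the $c_Y$ by solving
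\[
\mu(u'-u_0(c))=0.
\]
At the origin the Jacobian of this system is block diagonal, with blocks proportional to $\int_{Y_0}\langle h_{Y,a'},\phi_{Y,a}\rangle$. So there is a unique small solution, and it is a-smooth in families by Lemma \ref{basic}(c). Over $B_Y$ the equations belonging to $Y$ involve only $u'|_Y$ and $\gamma_Y(c_Y)$, so there $c_Y$ is the asymptotic value of $u'$. Hence $u'-u_0(c(u'))$ vanishes on $D$. Put
\[
\Theta(u')=\bigl(b,\ c(u'),\ \ell(u'-u_0(c(u')))\bigr).
\]
Shrinking $V$, we have $\Theta(u_p)=p$ for all $p\in V$. In particular the $u_p$ are distinct.

\smallskip
\noindent{\bf Step 3: a normal form.} Let $p\in\kappa^{-1}(0)$ lie over $b$. We claim that
\begin{equation}
\label{normal}
\Sec_{u_p}\times\,\R^q_0\longrightarrow V_p\times\Gamma_D(F)_0,\qquad(u',\lambda)\longmapsto\bigl(\Theta(u'),\,P(u')-\lambda\cdot e\bigr),
\end{equation}
is an isomorphism of presheaves on ${\bf G}_b$. Given a germ $(\theta,f)$ on the right, write $u'=\theta^*u_1+v$ and $\lambda=\theta^*\kappa+\lambda'$. The conditions $u'\in\Sec$ and $\Theta(u')=\theta$ say that $v|_D=0$, $\ell(v)=0$ and $\mu(v)=0$. The remaining condition is $Q(v)=\lambda'\cdot e$, where
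\[
Q(v)=P(\theta^*u_1+v)-\theta^*\kappa\cdot e-f.
\]
Now $Q(0)=-f$, and the linearization of $Q$ is pulled back from $V$. So Theorem \ref{ift} proves the claim. When $f=0$ the solution is $(\theta^*u_1,\theta^*\kappa)$.

\smallskip
\noindent{\bf Step 4: representability.} Let $\bZ$ be a derived space over $B$, let $z\in Z$ lie over $b$, and let $\Lambda$ be as in Lemma \ref{stalk}. The stalks at $z$ of the sheaves defining $\bZ(\kappa)$ and $\Sol$ are
\[
\coprod\nolimits_p\fib\bigl(\Lambda V_p\to\Lambda\R^q_0\bigr)\qquad\text{and}\qquad\coprod\nolimits_{u'}\fib\bigl(\Lambda\Sec_{u'}\to\Lambda\Gamma_D(F)_0\bigr),
\]
where $p$ runs over the zeroes of $\kappa$ over $b$, and $u'$ over the solutions on $X_b$. As $\Lambda$ preserves products, \eqref{normal} identifies $\Lambda V_p$ with the homotopy fibre of $(u',\lambda)\mapsto P(u')-\lambda\cdot e$. As $\Lambda\Gamma_D(F)_0$ is a group, this means that
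\[
\Lambda V_p\simeq\Lambda\Sec_{u_p}\times_{\Lambda\Gamma_D(F)_0}\,\Lambda\R^q_0
\]
by the maps $u_1$ and $\kappa$. Taking fibres over $0\in\Lambda\R^q_0$, the summand labelled $p$ maps by an equivalence to the summand labelled $u_p$.

So the map of sheaves is a monomorphism, whose image on stalks consists of the germs with value some $u_p$. A section whose germ at $z$ lies in this image lifts on a neighbourhood of $z$. Therefore $\bZ(\kappa)\to\Sol$ is an equivalence onto an open subfunctor. These subfunctors cover $\Sol^{\rm ad}$, which is thus open and representable. Part (a) holds by construction.

\smallskip
\noindent{\bf Step 5: the topology.} Convergence in a chart implies convergence of jets, as $u_1$ is a-smooth. Conversely, let $(b,u')$ be a solution with $b$ and $\|u'\|_{C^m}$ small. Its asymptotic values are small, so $p=\Theta(u')$ is defined and is close to the origin. The difference $v=u_p-u'$ vanishes on $D$ and satisfies
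\[
(L+R)v=\kappa(p)\cdot e,\qquad\ell(v)=0,\qquad\mu(v)=0,
\]
where $L$ is the linearization at $u_p$, and $L+R$ is the mean of the linearizations along the segment from $u'$ to $u_p$. Here $R$ is small and vanishes on $D$. By Theorem \ref{linear}(b), $u'=u_p$ and $\kappa(p)=0$. Hence taking graphs of $m$-jets embeds $\cM$ in the space of compact subsets of the jet bundle, which is separable and metrizable. This proves (b).

\smallskip
\noindent{\bf Step 6: tangent spaces.} For $p\in\kappa^{-1}(0)$, linearize \eqref{normal} on the fibre $X_b$, giving a map $T_{u_p}\times\R^q\to\R^{r+q'}\times\Gamma_D(F)$. It is injective by Theorem \ref{linear}. To see that it is onto, first subtract a derivative of $u_1$ to reduce to data $(0,f)$. Extend $f$ to a section vanishing on $D$, apply Theorem \ref{ift} to $Q(v)=Lv-\tau f$ over $V\times\R$, and evaluate at a small $\tau\ne0$. The argument of Step 4, now in linear algebra, identifies the kernel and cokernel of $L$ with those of the fibre derivative of $\kappa$. The virtual dimension is $\dim B+r+q'-q$, which is \eqref{vdim} at the centre of the chart. As every point is the centre of some chart, (c) follows. \qed

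\section{Instantons with necks and bubbles}
\label{s6}

\subsection{The moduli functor of framed instantons}

\begin{dfn}
Let $X\to B$ be a family of depth at most one with connected fibres, and with $\cV$ oriented of rank four. Let $G$ be a compact Lie group, and fix a principal $G$-bundle on $X$. We assume that, locally on $B$, each wall is $Y=B_Y\times\Sigma_Y$ for a closed connected 3-manifold $\Sigma_Y$, and that:
\begin{itemize}
\item[(i)] the metric on each model $\Sigma_Y\times\R$ has the form $g_{Y,b}+\d s^2$, with $s=\log x_H$; and
\item[(ii)] the bundle on $Y$ is pulled back from $\Sigma_Y$, where it has a flat connection $\theta_Y$ with $H^1(\Sigma_Y;{\rm ad}\,\theta_Y)=0$. Its stabilizer is arbitrary.
\end{itemize}
Let $D$ be the union of all the walls, and fix one end $Y_0$.

Let $\Conn(U)$ be the set of connections along $\cV$ on $X_U$ which equal the pullback of $\theta_Y$ on each wall. Let $\cG(U)$ be the group of gauge transformations which preserve each $\theta_Y$ and are the identity on $Y_0$. The self-dual curvature is a $\cG$-equivariant map $F^+:\Conn\to\Omega^+_D$, where $\Omega^+_D$ denotes adjoint-valued self-dual forms vanishing on $D$. Using the homotopy quotient of sheaves, define
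\[
\Inst(\bZ)=\Gamma\bigl(Z,\fib(\O(\Conn)\to\O(\Omega^+_D))/\O(\cG)\bigr).
\]
\end{dfn}

\begin{thm}
\label{inst}
The functor $\Inst$ is represented by a derived manifold with a-corners over $B$. It is a manifold with a-corners near any instanton $A$ for which\/ $\d_A^+:\Omega^1_D\to\Omega^+_D$ is onto over the fibre.
\end{thm}

\begin{ex}
Let $(M,g)$ be a closed, connected, oriented Riemannian 4-manifold. Take a rooted tree, with $M$ at the root and a copy of $\R^4$ with coordinate $z_v$ at every other vertex $v$. Attach $v$ to its parent, with local coordinate $z$, by $z=p_v+t_vz_v$. The centres $p_v$ and scales $t_v\in\lb0,\epsilon)$ are the coordinates of $B$. On the neck put $x=|z-p_v|$ and $x'=|z_v|^{-1}$, so that $xx'=t_v$. Here the norm is given by the coefficients of $g$ at the point of $M$ corresponding to $p_v$. Puncture $M$ at one further point to make $Y_0$.

The interior fibres are all the punctured $M$, and the fibre at $t=0$ is a bubble tree. The conformal class of $g$ extends a-smoothly to $\cV$, since $x^{-2}g$, rescaled by the scales of the ancestors of $v$, is smooth in the neck coordinates. On the walls it is the round cylinder. So Theorem \ref{inst} applies with $\Sigma_Y=S^3$ and $\theta_Y$ trivial. Thus framed instantons on $M$, together with a choice of centres and scales, have a canonical a-smooth structure up to and including all bubble trees. This holds for every metric $g$.
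\end{ex}

\subsection{Proof of Theorem \ref{inst}}

Take an instanton on $X_0$, extended to $A_0\in\Conn(B)$. The ordinary Coulomb gauge leads to the double root of Example \ref{counter}(a), so we add a drift term.

Order the principal leaves of $X_0$ so that the first is adjacent to $Y_0$ and each later one is adjacent to an earlier one. On each of them choose a positive function $w$ which grows like $e^{|s|}$ along $Y_0$ and along necks leading to earlier leaves, and decays like $e^{-|s|}$ along all other walls. The slopes on the two sides of a neck match. So we may take $\d\log w$ to be the restriction of an a-smooth section $\omega$ of $\cV^*$ on $X$, equal to $\pm\d s$ on each wall. Put
\[
\d^\dagger=\d_{A_0}^*-\iota_\omega,\qquad\Delta=\d^\dagger\d_{A_0}.
\]
On $X_0$ we have $\d^\dagger=w^{-1}\d^*_{A_0}w$. For any associated Euclidean bundle $E$, the model of $\Delta$ on a wall is $-\pd_s^2\mp\pd_s+\Delta_{\theta_Y}$. Its solutions of linear growth are the parallel sections. So $\Delta$ is admissible, with the parallel sections as asymptotic conditions. Write $T(E)$ for the sections which are parallel on the walls, and $\ev$ for restriction to $Y_0$.

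\begin{lem}
\label{laplace}
The map $(\Delta,\ev):T(E)\to\Gamma_D(E)\times H^0(\Sigma_{Y_0};E)$ is bijective on $X_0$. The same holds on all nearby fibres for any a-smooth family of linear operators of order two which agrees with\/ $\Delta$ on the walls and on the central fibre.
\end{lem}

\begin{proof}
We use the theorem of Lockhart and McOwen \cite{LoMc} on manifolds with cylindrical ends. It says that an asymptotically translation invariant elliptic operator is Fredholm on exponentially weighted Sobolev spaces whose rates avoid the indicial roots, that its kernel and cokernel are constant between roots, and that its index jumps at a root by the multiplicity.

Here the parallel sections give the rates of $1$ and of $w^{-1}$, and there is no root between these. On a principal leaf $S$, the operator $\Delta$ is therefore Fredholm and self-adjoint on $w^{-1/2}L^2$. By integration by parts its kernel there consists of parallel sections, and these vanish as $w$ grows along some wall. So $\Delta$ is invertible on this space. Passing to the weight $\rho^\delta$ crosses the root $0$ exactly at the walls where $w$ decays. Thus $\ind_S\Delta=-\sum r_Y$, summed over these walls. Every wall except $Y_0$ occurs once in this way, so $(\Delta,\ev)$ has index zero by Theorem \ref{main}(c).

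An element of its kernel vanishes on each leaf in turn. Indeed, by induction it vanishes on the walls of $S$ where $w$ grows, so it lies in $w^{-1/2}L^2$. This proves the first claim. For the second, apply Theorem \ref{main} and Corollary \ref{regular} to the linear equation. Near the zero solution the moduli space is regular, and $\ev$ is a fibrewise local diffeomorphism. Now use Theorem \ref{main}(c) at the zero solutions on nearby fibres.
\end{proof}

Consider the equation $(F^+_{A_0+a},\d^\dagger a)=0$, with the asymptotic condition $a|_D=0$. On a model write $a=\psi\,\d s+\beta$. The linearized equations are
\[
\pd_s\beta-\d\psi=\pm{*\d\beta},\qquad\pd_s\psi\pm\psi=\d^*\beta,
\]
with independent signs. They imply $\Delta\psi=0$. So if $a$ has linear growth then $\psi$ is parallel. The second equation then gives $\psi=0$ and $\d^*\beta=0$. As $H^1=0$, the self-adjoint operator $*\d$ is invertible on coclosed forms, so $\beta=0$. Thus $a=0$ is admissible. Let $\bZ(\kappa)$, with $\kappa:V\to\R^q$, be a chart from Theorem \ref{main}, and write $A_p$ for the connection at $p\in V$. We show that $\bZ(\kappa)\to\Inst$ is an open embedding if $V$ is small.

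First, distinct zeroes of $\kappa$ are not gauge equivalent. Embed $G$ in an orthogonal group, and suppose $g\cdot A_p=A_{p'}$, with $A_p=A_0+a$ and $A_{p'}=A_0+a'$. Then $\d_{A_0}g=ga-a'g$. As $\d^\dagger a=\d^\dagger a'=0$, the section $h=g-1$ satisfies
\[
\Delta h+\langle\d_{A_0}h,a\rangle-\langle a',\d_{A_0}h\rangle=0,\qquad\ev h=0.
\]
It is parallel on the walls. Lemma \ref{laplace}, applied over $V\times_BV$, gives $h=0$.

Next fix $p\in\kappa^{-1}(0)$ over $b$, and let $\cS\subset\Conn_{A_p}$ consist of the germs with $\d^\dagger(A-A_0)=0$. We claim that there are isomorphisms of presheaves on ${\bf G}_b$
\begin{equation}
\label{slice}
\cG_1\times\cS\cong\Conn_{A_p}\cong\cS\times(\Omega^0_D)_0,
\end{equation}
where the first is the action, and the second identifies $\d^\dagger(A-A_0)$ with the projection. Given a germ $A$, apply Theorem \ref{main} over its base to the equation $\d^\dagger(e^\xi\cdot A-A_0)=0$, with $\xi$ parallel on the walls. The linearization at $\xi=0$ is $-\d^\dagger\d_{A_p}$. By Lemma \ref{laplace} and Corollary \ref{regular} there is a unique germ of a solution through $0$ with $\ev\xi=0$. This gives the first isomorphism. In the same way we solve $\Delta\xi=f$ with $\ev\xi=0$, and $(A,f)\mapsto A+\d_{A_0}\xi$ gives the second.

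The gauge group of $X_b$ acts freely on connections, as $X_b$ is connected and we have a framing. So by Lemma \ref{stalk}, each stalk of the sheaf defining $\Inst$ is a disjoint union over gauge classes of instantons. The summand for $A_p$ is
\[
\fib\bigl(\Lambda\Conn_{A_p}\to\Lambda(\Omega^+_D)_0\bigr)\big/\Lambda\cG_1.
\]
By the first isomorphism in \eqref{slice} and equivariance, this is $\fib(\Lambda\cS\to\Lambda(\Omega^+_D)_0)$. By the second, it is the summand for $p$ in the stalk of $\bZ(\kappa)$. We conclude as in Step 4 of \S\ref{s52}.

Finally, on $X_0$ the operator $\Delta$ is onto and $\d^+_{A_0}\d_{A_0}=0$. So $(\d^+_{A_0},\d^\dagger)$ is onto if $\d^+_{A_0}$ is, and the last claim follows from Corollary \ref{regular}. \qed

\section{Further generalizations}
\label{s7}

We end with three matters not treated above.

\smallskip
\noindent{\bf Compactness and automorphisms.} Theorem \ref{main} concerns a given family $X\to B$. To obtain a compact moduli space one must prove that every sequence of solutions subconverges in some family, and divide by the automorphisms of the broken fibres. The functor $\Sol$ is natural under isomorphisms of families which preserve the equation and the asymptotic conditions, so these act on $\cM$ with no further construction.

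\smallskip
\noindent{\bf Immersed hypersurfaces.} The proof of Theorem \ref{ift} uses the global defining functions $x_H$. This excludes a neck joining a principal leaf to itself.

\smallskip
\noindent{\bf Other corners.} We have not allowed boundary conditions at finite distance, or corners in the fibres of $W$. In the second case the moduli space acquires corners which do not come from $B$, and we expect that these require the generalized a-corners suggested in \cite[\S 8.2]{FrJo}.

\begin{thebibliography}{99}

\bibitem{Chen} B. Chen, {\it A smooth compactification of the moduli space of instantons and its application}, arXiv:math/0204287, 2002.

\bibitem{Dona} S.K. Donaldson, {\it Floer homology groups in Yang--Mills theory}, Cambridge Tracts in Mathematics 147, Cambridge University Press, 2002.

\bibitem{FeLe} P.M.N. Feehan and T.G. Leness, {\it Gluing in geometric analysis via maps of Banach manifolds with corners and applications to gauge theory}, arXiv:1910.14580, 2019.

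\bibitem{FrJo} K. Francis-Staite and D. Joyce, {\it $C^\infty$-algebraic geometry with corners}, arXiv preprint, November 2019.

\bibitem{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, {\it Exponential decay estimates and smoothness of the moduli space of pseudoholomorphic curves}, arXiv:1603.07026, 2016.

\bibitem{GMW} D. Gaiotto, G.W. Moore and E. Witten, {\it Algebra of the infrared: string field theoretic structures in massive ${\mathcal N}=(2,2)$ field theory in two dimensions}, arXiv:1506.04087, 2015.

\bibitem{Ghos} S. Ghosh, {\it Fredholm theorems for parabolic operators over a b-fibration}, arXiv:2611.36262, 2026.

\bibitem{Joyc} D. Joyce, {\it Manifolds with analytic corners}, arXiv:1605.05913, 2016.

\bibitem{LoMc} R.B. Lockhart and R.C. McOwen, {\it Elliptic differential operators on noncompact manifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 12 (1985), 409--447.

\bibitem{Luri} J. Lurie, {\it Derived Algebraic Geometry V: Structured spaces}, arXiv:0905.0459, 2009.

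\bibitem{MaMe} R. Mazzeo and R.B. Melrose, {\it Analytic surgery and the eta invariant}, Geom. Funct. Anal. 5 (1995), 14--75.

\bibitem{MePi} R.B. Melrose and P. Piazza, {\it Analytic K-theory on manifolds with corners}, Adv. Math. 92 (1992), 1--26.

\bibitem{Mont} B. Monthubert, {\it Pseudodifferential calculus on manifolds with corners and groupoids}, Proc. Amer. Math. Soc. 127 (1999), 2871--2881.

\bibitem{Pard1} J. Pardon, {\it Representability in non-linear elliptic Fredholm analysis}, arXiv:2401.00184.

\bibitem{Pard2} J. Pardon, {\it Derived moduli spaces of pseudo-holomorphic curves}, manuscript in progress, 2024.

\bibitem{Park} B. Parker, {\it Holomorphic curves in exploded manifolds: regularity}, Geom. Topol. 23 (2019), 1621--1690.

\bibitem{RRS} V. Rabinovich, S. Roch and B. Silbermann, {\it Limit operators and their applications in operator theory}, Birkh\"auser, 2004.

\bibitem{Spiv} D.I. Spivak, {\it Derived smooth manifolds}, Duke Math. J. 153 (2010), 55--128.

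\bibitem{Stef} P. Steffens, {\it Representability of elliptic moduli problems in derived $C^\infty$-geometry}, arXiv:2404.07931, 2024.

\end{thebibliography}
\end{document}
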